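\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\rank}{\mathrm{rank}}

\title{Approximate Revenue Monotonicity Under Misspecified Bidders\\ in Every Downward-Closed Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller is given a value distribution for each of $n$ bidders. The distributions of an unknown set of ``green'' bidders are correct, and the other bidders submit arbitrary bids. Arsenis, Drosis and Kleinberg showed that Myerson's auction always earns the optimal revenue of the green bidders alone if and only if the feasibility constraint is a matroid. They asked how well other mechanisms can do beyond matroids. We show that every downward-closed market has a universally truthful mechanism that earns an $\Omega(1/\log\log n)$ fraction of this benchmark. The distributions need not be regular or identical, and any number of them may be wrong. This is an exponential improvement over the factor $O(\log n)$ that follows from known prior-free auctions.
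\end{abstract}

\section{Introduction}

Myerson's theory of optimal auctions~\cite{myerson} assumes that the seller knows the distribution of every bidder's value. Arsenis, Drosis and Kleinberg~\cite{adk} studied what happens when this is true of only some bidders. In their model the \emph{green} bidders draw their values independently from the announced distributions. The \emph{red} bidders submit arbitrary bids, fixed before the green values are drawn. The seller cannot see the colors, and would like to earn as much as she could by expelling the red bidders and running the optimal auction on the rest.

In a matroid market Myerson's auction achieves this. In every other downward-closed market it can fail, and with just three bidders it can fail by an unbounded factor~\cite{adk}. This leaves open whether the failure belongs to Myerson's auction or to the market. The paper~\cite{adk} ends by asking whether some other mechanism, truthful or not, always obtains a constant fraction of the green benchmark.

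We answer this question up to a doubly logarithmic factor. For every downward-closed market and all distributions with finite means, we construct a universally truthful mechanism that loses only a factor $O(\log\log n)$ (Theorem~\ref{thm:main}). The guarantee holds simultaneously for all green sets and all red bids. We do not determine whether a constant is possible. The result is also information-theoretic: the mechanism is not efficient, and its constants are large.

The difficulty is that the benchmark may be spread over $\Theta(\log n)$ price scales. To collect from all scales at once, the seller goes through them from high to low. Which bidders are useful at a low price may depend on who accepted a high price, so she may have to approach the same bidder again with a better offer. But a bidder who can count on a better offer cannot be charged the high price. Three ideas resolve this tension.
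\begin{itemize}
\item \emph{Shortlists.} At each scale, either offers to a sparse random set of bidders do well, or a sample of the bids identifies a small set of bidders worth approaching. Few green bidders on such a shortlist have a much higher value, so little is lost by withholding high offers from them.
\item \emph{Decoys.} The shortlist for a low price depends on what is sold at higher prices. At each scale, with probability one half, the seller therefore sells nothing and reserves capacity for a random decoy set. A bidder receives a second offer only after the decoys have fallen in a way that was unlikely.
\item \emph{A saddle point.} Real sales make later shortlists harder to predict, and so cost revenue at every later scale. We choose the decoys as a saddle point of a prediction game. The benefit of a decoy step then cancels the cost of a real step, and losses do not compound.
\end{itemize}

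\subsection{Related Work}

The model is from~\cite{adk}, which adapted it from the Byzantine secretary problem~\cite{bgsz}; see also~\cite{agms}. Chen, Huang, Majdi and Yan~\cite{chmy} study Myerson's auction when the true distributions dominate the announced ones. They too find that exact monotonicity characterizes matroids, and they prove an approximate version in all markets when the two priors are close. Here a red bid may be arbitrarily far from its prior.

The best earlier guarantee that we know for general markets comes from Micali and Valiant~\cite{mv}. Their prior-free auction earns an $\Omega(1/\log n)$ fraction of the optimal welfare without the highest bidder, which is tight for that benchmark. Mixing it with a single-item auction gives a factor $O(\log n)$ in our model. Goel, Khani and Paes Leme~\cite{gkp} obtain a tight doubly logarithmic factor for a different benchmark, the core, in one family of non-matroid markets. Feldman, Gkatzelis, Gravin and Schoepflin~\cite{fggs} approximate welfare by clock auctions within $O(\log\log k)$. There $k$ counts the maximal feasible sets and may be exponential in $n$. A recent preprint~\cite{clock} rules out a constant for clock auctions. Our mechanism is not a clock auction, since its offers decrease.

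We borrow several tools. Pricing from a random sample of bids goes back to~\cite{ghw}. Our shortlists combine the minimal fragments of~\cite{fknp,pp}, the fingerprints of the container method~\cite{kw,bms,st}, and sample compression~\cite{lw}. The saddle point is a variant of the redundancy--capacity theorem of universal coding (see~\cite{mf}).

\section{Preliminaries}

\subsection{Markets and Mechanisms}

A market is a downward-closed family $\Ind\subseteq 2^{[n]}$ of feasible sets of winners. We delete bidders who can never win, so all singletons are feasible. For $z\in\mathbb R_+^n$, let $z(S)=\sum_{i\in S}z_i$, let $z_S$ be $z$ with the coordinates outside $S$ set to zero, and let $f(z)=\max_{S\in\Ind}z(S)$.

Bidder $i$ has an announced distribution $F_i$ on $[0,\infty)$ with finite mean. For $G\subseteq[n]$, $\OPT(G)$ is the optimal expected revenue of a Bayesian incentive compatible, individually rational mechanism for the bidders in $G$, with independent values $v_i\sim F_i$. For every outcome of its coins, each mechanism we construct is a monotone allocation rule that charges critical bids. It is therefore universally truthful and ex post individually rational~\cite{myerson}.

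We write $\log$ for the binary logarithm and put
\[
N=\lceil\log n\rceil,\qquad \lambda=\lceil\log N\rceil,\qquad A=60\lambda,\qquad\text{so that } 2^A\ge N^{60}.
\]
The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Rounding the Bids}

The announced distributions are used only to round the bids. Let $R_i(w)=w\Pr_{F_i}[v_i\ge w]$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:round}
Each bidder $i$ can be given a set of powers of two, her \emph{levels}, with the following properties. Let $u_i$ be the largest level not exceeding her bid, or $0$ if there is none. When she bids $v_i\sim F_i$:
\begin{enumerate}
\item[(a)] $R_i(p)\le 4\,\E[u_i\one\{v_i\ge p\}]$ for every $p>0$;
\item[(b)] $R_i(w)\le 2w\Pr[u_i=w]$ and $\E[u_i\one\{u_i\ge w\}]\le 4R_i(w)$ for every level $w$;
\item[(c)] for every level $w$ and $\Lambda\ge1$, at most $\log\Lambda+1$ levels $w'<w$ have $R_i(w')<\Lambda R_i(w)$.
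\end{enumerate}
\end{lemma}

A monotone interim allocation rule is a mixture of posted prices. Hence (a) and Myerson's payment formula give
\begin{equation}\label{eq:opt}
\OPT(G)\le 4\,\E f(u_G).
\end{equation}

\subsection{Concentration}

\begin{lemma}[{\cite[Theorem 6.12]{blm}}]\label{lem:conc}
Let $S$ contain each element of a finite set independently, and let $Z=\max_T\big(c_T+\sum_{i\in T\cap S}a_i\big)$, where $T$ ranges over a finite family, $c_T\ge0$ and $0\le a_i\le1$. Then for $t>0$,
\[
\Pr[Z\ge\E Z+t]\le e^{-t^2/(2\E Z+2t/3)},\qquad \Pr[Z\le \E Z-t]\le e^{-t^2/(2\E Z)}.
\]
The same bounds hold for a sum of independent $[0,1]$-valued variables.
\end{lemma}

The cited theorem covers all self-bounding functions. Our $Z$ is one: deleting an element lowers it by at most $1$, and these decrements sum to at most $Z$.

\section{Approximate Revenue Monotonicity}

We use the approximate form of the definition in~\cite{adk}.

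\begin{definition}
A mechanism is \emph{$\alpha$-revenue monotone under misspecified bidders} ($\alpha$-RMMB) if its expected revenue is at least $\OPT(G)/\alpha$ for every $G\subseteq[n]$ and all fixed bids of the bidders outside $G$. The expectation is over the mechanism's coins and independent bids $v_i\sim F_i$, $i\in G$.
\end{definition}

By averaging, such a guarantee extends to random red bids, correlated in any way with each other, provided they are independent of the green values and the coins.

It is suggested in~\cite{adk} that discarding random bidders before running Myerson's auction might help. Doing so at a uniform rate is not enough.

\begin{example}
One green bidder has value $1$. The seller may serve either her or any subset of $n-1$ red bidders. The red bidders are announced to be exponential with mean $\varepsilon$, and they all bid $2$. Keep each bidder with probability $\pi$ and run Myerson's auction. Unless the green bidder and at most one red bidder are kept, every winner pays $\varepsilon$. For every $\pi$ the revenue is therefore $n\varepsilon+O(1/n)$, while $\OPT(G)=1$.
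\end{example}

Selling to one bidder is easy. Let $\Rev_1$ be the expected revenue from serving the bidder with the highest positive $u_i$, with ties broken by index. The winner pays at least the second-highest rounded bid. In particular a red winner pays at least $\max_{i\in G}u_i$. A green bidder faces a posted price equal to one of her levels, so by Lemma~\ref{lem:round}(b) she pays in expectation at least a quarter of her expected rounded value when served. Thus
\begin{equation}\label{eq:single}
\Rev_1\ge\tfrac14\,\E\max_{i\in G}u_i\qquad\text{and}\qquad \Rev_1\ge\E[\text{second-highest }u_i].
\end{equation}
By \eqref{eq:opt} this mechanism is $16n$-RMMB. From now on we may assume that $n$ exceeds any absolute constant.

The main work lies in the next proposition, which is proved in Sections~\ref{sec:short} and~\ref{sec:tree}.

\begin{proposition}\label{prop:tree}
Fix a market with at most $n$ bidders and a power of two $V$, and put $\bar u_i=u_i\one\{u_i\le V/2^A\}$. There is a universally truthful mechanism, the \emph{tree auction}, whose expected revenue, for every $G$ and all red bids, is at least
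\[
\frac c\lambda\,\E\big[f(\bar u_G)\,\one\{f(u)\le V\}\big]-\frac{CV}{N^4}.
\]
\end{proposition}

\begin{theorem}\label{thm:main}
For every downward-closed market and all distributions $F_1,\dots,F_n$ with finite means, there is a universally truthful, ex post individually rational mechanism that is $O(\log\log n)$-RMMB.
\end{theorem}

\begin{proof}
Declare each bidder a \emph{scale}, \emph{idle} or \emph{active} bidder, independently and uniformly. Let $V$ be the least power of two that is at least $6f(u_{\rm scale})$. Run one of four mechanisms, chosen uniformly, and call their expected revenues $\Rev_1,\dots,\Rev_4$.
\begin{enumerate}
\item The single-winner auction above, on all bidders.
\item Draw $t$ uniformly from $\{0,\dots,2N\}$. Serve a largest feasible set of active bidders with $u_i\ge V2^{-t}$, breaking ties by a fixed order on sets.
\item The same, with $t$ uniform in $\{0,\dots,A-1\}$.
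\item The tree auction with parameter $V$, on the active bidders.
\end{enumerate}
If $f(u_{\rm scale})=0$, the last three sell nothing. Since they never serve a scale bidder, all four are universally truthful.

Let $i^*$ be a red bidder with the highest rounded bid. If there is no red bidder, ignore the conditions on $i^*$ below. Let $u'$ be $u$ with coordinate $i^*$ set to zero, and let $m=\max_iu'_i$. By \eqref{eq:single}, $\E m\le5\Rev_1$. Whenever $i^*$ is idle we have $V\le12f(u')$.

Fix $u$ and a set $O\in\Ind$ with $u'(O)\ge32m>0$. By Chebyshev's inequality, the active bidders get less than a sixth of $u'(O)$ with probability at most $8m/u'(O)\le1/4$. The same bound applies to the scale bidders and an optimal set for $u'$. So with probability at least $1/6$,
\begin{equation}\label{eq:split}
i^*\text{ is idle},\qquad f(u')\le V,\qquad u'(O\cap\text{active})\ge u'(O)/6 .
\end{equation}

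First take $O$ optimal for $u'$. Rounded bids below $V2^{-2N}$ total at most $V/n$. Hence on \eqref{eq:split} the second mechanism earns at least $cf(u')/N$, and
\[
\E f(u')\le32\,\E m+CN\,\Rev_2 .
\]
Next take $O\subseteq G$ optimal for $u_G$. On \eqref{eq:split}, the third mechanism earns a $1/A$ fraction of the active bids in $O$ that exceed $V/2^A$. The other active bids in $O$ total at most $f(\bar u_{G\cap{\rm active}})$. Apply Proposition~\ref{prop:tree} conditionally on the scale bids and on each partition in which $i^*$ is idle. This gives
\[
\E f(u_G)\le32\,\E m+CA\,\Rev_3+C\lambda\big(\Rev_4+\E f(u')/N^4\big).
\]
Together with \eqref{eq:opt}, the last two displays yield $\OPT(G)\le C\lambda(\Rev_1+\dots+\Rev_4)$.
\end{proof}

\section{Learning Whom to Approach}\label{sec:short}

\subsection{Blocks and Roles}

Let $L=\lceil N/A\rceil$ and draw $e\in\{1,2\}$ uniformly. For $\ell\in[L]$, \emph{block} $\ell$ consists of the $A$ prices $V2^{-t}$ with $\lfloor t/A\rfloor=2(\ell-1)+e$. Later blocks are cheaper, and consecutive blocks are separated by $A$ unused prices. Let $X^\ell$ be the set of bidders whose $u_i$ lies in block $\ell$. Let $S^*$ be a feasible set of green bidders in $\bigcup_\ell X^\ell$ maximizing $u(S^*)$. The two choices of $e$ cover all powers of two in $[V/n^2,V/2^A]$, so
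\begin{equation}\label{eq:parity}
\E_e\,u(S^*)\ge\tfrac12f(\bar u_G)-V/n .
\end{equation}
From now on $e$ is fixed. Let $E_\ell$ and $M_\ell$ be $V$ divided by the highest and the lowest price of block $\ell$, respectively. Then
\begin{equation}\label{eq:gap}
E_\ell\ge N^{60},\qquad M_1+\dots+M_{\ell-1}\le E_\ell/N^{60},\qquad LA\le2N .
\end{equation}

We make the following independent uniform choices. Each block $\ell$ gets a \emph{target} $\tau_\ell$ among its prices. Each bidder gets a \emph{tag} among all $LA$ prices, a \emph{timestamp} in $[0,1)$, and one of seven \emph{roles}:
\begin{center}
probe, training, validation, fixed test, flexible test, fixed live, flexible live.
\end{center}
Only live bidders will ever be served. The \emph{data} of block $\ell$ consist of $\tau_\ell$ and the list of non-live members of $X^\ell$, with their rounded bids and random choices.

Suppose we condition on the data of some blocks, or on the part of it that lists the bidders with given roles, tags, rounded bids and timestamps. The bidders not listed, whom we call \emph{unseen}, remain independent. For an unseen green bidder, the probability of each outcome that is still possible is multiplied by a factor in $[1,7/2]$, because she is live with probability $2/7$.

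\subsection{Shortlists}

Fix a block $\ell$, with prices $w_1>\dots>w_A$, and write $X=X^\ell$. For $S\subseteq X$, let $S_a$ be its members in \emph{class} $a$, that is, with $u_i=w_a$. Let $W$ be the set of probe members of $X$ whose tag equals their rounded bid. Define $Y^{\rm fix}$ in the same way from the fixed test members. Each of these two sets contains each member of $X$ independently with probability $p=1/(7LA)\ge1/(14N)$. Let $H$, $H'$ and $Y^{\rm flex}$ be the training, validation and flexible test members of $X$.

Let $\F$ be a downward-closed family of sets of bidders, and let $\rank(S)$ be the largest size of a member of $\F$ inside $S$. We now define a shortlist $K(\F)$, which will help us find a valuable member of $\F$ among bidders we have not looked at.

\paragraph{Fingerprints.}
A \emph{profile} is a vector $(k_1,\dots,k_A)$ whose entries are zero or powers of two in $[1,n]$. It is a \emph{$(b,k)$-profile} if $k_b=k$ and $\sum_{a<b}k_a\le3k$. Given a profile and $b\in\{0,\dots,A\}$, a member of $\F$ is \emph{$b$-shaped} if it consists of $k_a$ members of $X_a$ for each $a\le b$ and $\lceil k_a/8\rceil$ members of $W_a$ for each $a>b$. A \emph{fragment} is an inclusion-minimal set $U\subseteq(X_1\cup\dots\cup X_b)\setminus W$ such that $W\cup U$ contains a $b$-shaped set. A \emph{fingerprint} is a subset of a fragment.

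\paragraph{Candidates.}
Fix a $(b,k)$-profile and a set $B$ of bidders, each marked with a class at most $b$. Call a set $S$ \emph{admissible} if some member of $\F$ contains all of the following:
\begin{itemize}
\item $S\cup B_b$;
\item $k_a$ members of $W_a\cup B_a$, for each $a<b$;
\item $\lceil k_a/8\rceil$ members of $W_a$, for each $a>b$.
\end{itemize}
Let $J=N^2V/w_b$, and let $W_b^t$ be the members of $W_b$ with timestamp less than $t/J$. Let $r_t(B)$ be the largest size of an admissible subset of $W_b^t$, or $-\infty$ if there is none. If $0\le r_t(B)<k$, put
\[
K_t(B)=\{j\in[n]: S\cup\{j\}\text{ is admissible for some }S\subseteq W_b^t\text{ with }|S|=r_t(B)\},
\]
and otherwise put $K_t(B)=\emptyset$. The \emph{candidate} $K(B)$ consists of the bidders who lie in at least $J/2$ of the sets $K_0(B),\dots,K_{J-1}(B)$. Two facts are immediate from the definitions.
\begin{enumerate}
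\item[(i)] If $W_b^{t+1}\setminus W_b^t$ meets $K_t(B)$, then $r_{t+1}(B)>r_t(B)$.
\item[(ii)] Adding a bidder $j$ to $B_b$ never raises $r_t$. It lowers $r_t$ if $0\le r_t(B)<k$ and $j\notin K_t(B)$.
\end{enumerate}

\paragraph{Selection.}
Let $\mathcal K_{b,k}$ list the candidates $K(B)$ over all $(b,k)$-profiles and all subsets $B$ of fragments contained in $H$. Let $b$ be the class with $w_b=\tau_\ell$. For each power of two $k$ with $1\le k\le\min(n,V/w_b)$ and $\mathcal K_{b,k}\ne\emptyset$, select a $K\in\mathcal K_{b,k}$ maximizing $\rank(K\cap H'_b)$. The shortlist $K(\F)$ is the union of the selected candidates, restricted to bidders who have $\tau_\ell$ as a level. It depends only on $\F$, the target, and the probe, training and validation members of $X$. Finally, define
\[
\gain(\F)=\max\big\{u(T):T\in\F,\ T\subseteq Y^{\rm fix}\cup(Y^{\rm flex}_b\cap K(\F))\big\}.
\]

The next two lemmas say that shortlists are small and useful.

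\begin{lemma}\label{lem:small}
Consider at most $\exp(NE_\ell)$ families $\F$, determined by the data of the blocks after $\ell$. With probability at least $1-n^{-2}$, each of them satisfies $\sum_jR_j(\tau_\ell)\le250N^4V$. The sum is over the green $j\in K(\F)$ who are unseen in the data of blocks $\ell,\dots,L$.
\end{lemma}

\begin{proof}
Condition on the later data, on the target $w_b$, and on $W_a$ for $a\ne b$. Fix a family, a number $k\le V/w_b$, a $(b,k)$-profile and a marked set $B$ of size at most $4k$. There are at most $\exp(CNV/w_b)=\exp(CJ/N)$ such choices, and they include every fingerprint.

Reveal $W_b^1,\dots,W_b^J$ in turn. Call step $t$ \emph{heavy} if the prior probabilities $\Pr[u_j=w_b]$ of the still unseen green members of $K_t(B)$ sum to at least $J/p$. By (i), at a heavy step $r_t(B)$ increases with conditional probability at least $1-\exp(-1)$. This can happen at most $k\le J/N^2$ times. By a Chernoff bound, the probability of $J/4$ heavy steps is at most $\exp(-cJ)$. As $J\ge N^{62}$, with probability at least $1-n^{-2}$ none of the choices has $J/4$ heavy steps.

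In that case each member of $K(B)$ lies in $K_t(B)$ for at least $J/4$ steps that are not heavy. So the probabilities $\Pr[u_j=w_b]$ of its unseen green members sum to at most $4J/p$. By Lemma~\ref{lem:round}(b), one candidate contributes at most $8w_bJ/p\le112N^3V$. At most $N+1$ candidates are selected.
\end{proof}

\begin{lemma}\label{lem:gain}
Fix $u$, $\F$ and a set $T^*\in\F$ with $T^*\subseteq X$ and $u(T^*)\le V$. Over the target and the random choices of the members of $X$,
\[
\E\,\gain(\F)\ge\frac c\lambda\,u(T^*)-\frac V{N^5}.
\]
\end{lemma}

\begin{proof}
Let $m_a=|T_a^*|$, and call class $a$ \emph{large} if $m_a\ge N^2$. The other classes contribute at most $AN^2w_1\le V/N^5$ to $u(T^*)$. Let $\nu=\sum_{a\text{ large}}w_am_a$.

For large $a$, let $k_a^*$ be the largest power of two not exceeding $m_a/(C_0\lambda)$, where $C_0$ is a large constant. Then $k_a^*\ge N$, so the total number of profiles is at most $(N+2)^A\le2^{k_a^*}$. Put $\varepsilon=2^{-15}$. A large class $b$ is \emph{good} if some candidate in $\mathcal K_{b,k_b^*}$ contains an $\varepsilon$ fraction of $T_b^*\setminus W$.

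Steps 1--3 establish events that hold with probability $1-o(1)$, simultaneously for all large classes $b$. They do not involve the target. We write $k=k_b^*$ throughout.

\smallskip\emph{Step 1: there are few fingerprints.}
Fix a $(b,k)$-profile and condition on $W_a$ for $a>b$. Let $W_{\le b}$ be the rest of $W$. By minimality, a fragment $U$ is contained in every $b$-shaped subset of $W\cup U$. Group the pairs $(W_{\le b},U)$ by their union $Z$, and fix one $b$-shaped set for each union that occurs. Then $U$ lies in a set of size at most $4k$ that is determined by $Z$. Moreover
\[
\Pr[W_{\le b}=Z\setminus U]=\Pr[W_{\le b}=Z]\,\big((1-p)/p\big)^{|U|}.
\]
Summing over $U$ and $Z$, the expected number of fragments is at most $p^{-4k}$. Each fragment has at most $2^{4k}$ subsets. By Markov's inequality, with probability at least $1-2^{-k}$ all $(b,k)$-profiles together yield at most $(4/p)^{4k}\le\exp(8m_b/C_0)$ candidates from fingerprints. This count includes the fragments not contained in $H$, so the collection depends only on $W$ and its timestamps.

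\smallskip\emph{Step 2: validation succeeds on good classes.}
Condition on $W$ and its timestamps. We may assume $|T_b^*\setminus W|\ge m_b/2$. For each candidate $K$ of Step 1, the variables $\rank(K\cap H_b')$ and $\rank(K\cap Y^{\rm flex}_b)$ have the same mean $\mu_K$. Let $\theta=\varepsilon m_b/224$. By Lemma~\ref{lem:conc}, both lie in $[\mu_K/2-\theta,\,2\mu_K+\theta]$ except with probability $4\exp(-3\theta/8)$. For $C_0$ large, a union bound gives this for all $K$.

If $b$ is good, some listed candidate has $\mu_K\ge\varepsilon m_b/14=16\theta$, and so has validation rank at least $7\theta$. The selected candidate then has mean at least $3\theta$ and test rank at least $\theta/2$. Hence $\gain(\F)\ge cw_bm_b$ whenever $b$ is good and $w_b$ is the target.

\smallskip\emph{Step 3: small fingerprints generalize.}
For large $a$, let $Z_a$ be a uniformly random sequence of $k_a^*$ distinct members of $T_a^*\cap H$. With probability $1-o(1)$ there are enough members. Given $W$, its timestamps and the sizes $|T_a^*\cap H|$, the $Z_a$ are independent uniform sequences of distinct members of $T_a^*\setminus W$.

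Consider a $(b,k)$-profile with $k_a\in\{0,k_a^*\}$ on large classes and $k_a=0$ elsewhere. Let $B$ consist of at most $k/4$ entries of $Z_b$ and any entries of the $Z_a$ with $a<b$ and $k_a>0$. We claim that, for all such profiles and sets $B$,
\begin{equation}\label{eq:compress}
|K(B)\cap(Z_b\setminus B)|\ge k/2\quad\Longrightarrow\quad K(B)\text{ contains an $\varepsilon$ fraction of }T_b^*\setminus W .
\end{equation}
There are at most $2^{k}\cdot2^{3k}\cdot2^k$ ways to choose the profile and the positions of the entries of $B$. Fix one and reveal those entries. If the conclusion of \eqref{eq:compress} fails, each further entry of $Z_b$ falls in $K(B)$ with conditional probability at most $2\varepsilon$. The hypothesis then has probability at most $2^k(2\varepsilon)^{k/2}=2^{-6k}$. A union bound proves the claim.

\smallskip\emph{Step 4: a dichotomy.}
Assume the events above. We show that either the good classes carry half of $\nu$, or $W$ contains a member of $\F$ of value at least $c\nu/\lambda$.

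Suppose the \emph{bad} classes, those that are large and not good, carry half of $\nu$. Let $\mathcal A$ be the set of bad $a$ at which $w_ak_a^*2^{a/2}$ is at least its value at every earlier bad class. Charge each bad class to the last member of $\mathcal A$ at or before it. Summing a geometric series gives
\[
\sum_{a\in\mathcal A}w_ak_a^*\ge\frac14\sum_{a\text{ bad}}w_ak_a^*\ge\frac{c\nu}\lambda .
\]
Also $k_b^*\ge2^{(b-a)/2}k_a^*$ for $a<b$ in $\mathcal A$. So the profile that equals $k^*$ on $\mathcal A$ and zero elsewhere is a $(b,k_b^*)$-profile for every $b\in\mathcal A$.

The set $Z=\bigcup_{a\in\mathcal A}Z_a\subseteq T^*$ is $A$-shaped for this profile. Let $b$ be least such that $W\cup Z$ contains a $b$-shaped set. If $b=0$, that set lies in $W$ and has value at least $c\nu/\lambda$, as required.

Suppose $b\ge1$. By minimality $b\in\mathcal A$. Choose a fragment $U\subseteq Z\subseteq H$ and a $b$-shaped set $T\subseteq W\cup U$, so that $T\setminus W=U$. Since $W\cup Z$ has no $(b-1)$-shaped subset, $|T_b\cap W|<k/8$, and thus $|U_b|>7k/8$. Consider any $B$ with $U\setminus U_b\subseteq B\subseteq U$. The set $T$ shows that $r_t(B)\ge0$ for all $t$. The absence of a $(b-1)$-shaped set shows that $r_t(B)<k/8$.

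Start from $B=U\setminus U_b$. While some member of $U_b\setminus B$ lies outside $K(B)$, add it to $B$. By (ii), each addition lowers $\sum_{t<J}r_t(B)$ by more than $J/2$. So there are fewer than $k/4$ additions, and at the end $K(B)$ contains more than $k/2$ members of $Z_b\setminus B$. By \eqref{eq:compress}, $b$ is good, which contradicts $b\in\mathcal A$.

\smallskip
One of the two alternatives therefore has probability at least $1/3$. If it is the first, Step 2 and the uniform choice of the target give $\E\,\gain(\F)\ge c\nu/A$. If it is the second, then $\E\,\gain(\F)\ge c\nu/\lambda$, because $Y^{\rm fix}$ has the same distribution as $W$.
\end{proof}

\section{The Tree Auction}\label{sec:tree}

A \emph{node} of block $\ell$ is a pair $v=(\ell,P)$ with $P\in\Ind$ and $|P|\le M_1+\dots+M_{\ell-1}$. The set $P$ is the capacity reserved so far. A \emph{move} at $v$ is any set $T$ with $|T|\le M_\ell$ and $P\cup T\in\Ind$. It leads to the child $(\ell+1,P\cup T)$. The root is $(1,\emptyset)$, and the leaves have $\ell=L+1$. By \eqref{eq:gap}, block $\ell$ has at most $\exp(E_\ell/N^{59})$ nodes. Put
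\[
\Gamma=N^3,\qquad\sigma=1/\ln\Gamma,\qquad\delta=\tfrac12\Gamma^{-3},\qquad\eta=N^{-15},\qquad D=N^{32}.
\]

\subsection{A Rehearsal on the Test Bidders}

Working from the leaves to the root, we equip each node $v$ of block $\ell$ with:
\begin{itemize}
\item a distribution $\mu_v$ over \emph{decoy} moves, and a \emph{real} move $T_v$;
\item a shortlist $K_v$;
\item \emph{exposures} $y^v_{js}\in[0,1]$, for each bidder $j$ and each block $s\ge\ell$.
\end{itemize}
The exposure $y^v_{js}$ predicts whether $j$ will be shortlisted in block $s$. Each vector $y^v_{\cdot s}$ will be the average of a list of $D$ indicator vectors of shortlists of block $s$. Let $Y_v$ consist of $Y^{\rm fix}$ and the members of $Y^{\rm flex}\cap K_v$ with $u_j=\tau_\ell$, both taken in block $\ell$.

The \emph{rehearsal} tosses a fair coin at each node $v$. On tails it makes a move $T\sim\mu_v$. On heads it makes the move $T_v$ and records a \emph{sale} at price $u_j$ to each $j\in T_v\cap Y_v$. At its own node and at each earlier node of the path, a sale will have a \emph{credit} and be either \emph{safe}, \emph{open} or \emph{void}. For the rehearsal started at $v$, let $\Psi_v$ be the expected sum of price times credit at $v$. Let $x^v_{js}$ be the expected price of a sale to $j$ in block $s$ that is open at $v$, counting zero if there is none. At leaves $\Psi_v=0$.

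\paragraph{Decoys.}
Suppose the children of $v$ are done, and write $\Psi_T,x^T,y^T$ for the child reached by $T$. For $q$ in the convex hull of the vectors $y^T$, let
\[
\Delta_T(q)=\sum_{j}\sum_{s>\ell}x^T_{js}\ln\frac{y^T_{js}+\delta}{q_{js}+\delta}.
\]
The function $\E_{T\sim\mu}[\Psi_T+\sigma\Delta_T(q)]$ is linear in $\mu$ and convex and continuous in $q$. By the minimax theorem it has a saddle point $(\mu_v,q^*)$. With $\bar y=\E_{\mu_v}y^T$, this means in particular that for every move $T'$,
\begin{equation}\label{eq:saddle}
\E_{\mu_v}[\Psi_T+\sigma\Delta_T(q^*)]\ge\Psi_{T'}+\sigma\Delta_{T'}(q^*),\qquad \E_{\mu_v}\Delta_T(\bar y)\ge\E_{\mu_v}\Delta_T(q^*).
\end{equation}

\paragraph{Exposures.}
For $s>\ell$, both $q^*_{\cdot s}$ and $\bar y_{\cdot s}$ are convex combinations of entries of the children's lists. By sampling and Hoeffding's inequality, each is within $\eta$, in every coordinate, of an average of $D$ such entries. Fix such averages and call them $y^v_{\cdot s}$ and $\tilde y^v_{\cdot s}$, respectively. Define the ratios
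\begin{equation}\label{eq:ratio}
\rho^{v,T}_{js}=\frac{y^T_{js}+\delta}{\tilde y^v_{js}+\eta+\delta},\qquad\text{so that}\qquad\E_{T\sim\mu_v}\rho^{v,T}_{js}\le1 .
\end{equation}
The \emph{protected} set is $Q_v=\{j:y^v_{js}\ge\delta\text{ for some }s>\ell\}$.

\paragraph{The real move.}
Let $g_v(T)=\Psi_T-\sigma\Delta_T(q^*)$. For each multiple $\gamma$ of $V/N^5$ in $[-4V,15V]$, let
\[
\F_{v,\gamma}=\{S: S\cap Q_v=\emptyset,\text{ and }S\subseteq T\text{ for some move $T$ with }g_v(T)\ge\gamma\}.
\]
Put $K_v=\bigcup_\gamma K(\F_{v,\gamma})$, which is disjoint from $Q_v$. Let $y^v_{\cdot\ell}$ be the indicator vector of $K_v$, listed $D$ times. Let $T_v$ maximize $u(T\cap Y_v)+g_v(T)$.

\paragraph{Credits.}
Safe sales have credit $11$ and void sales have credit $0$. Both keep their status at all earlier nodes. A sale to a fixed bidder is safe. A sale to a flexible bidder is open at its own node, with \emph{score} $0$ and credit $1$.

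Suppose a sale to $j$ in block $s$ is open at the child of $v$ on the path. If the coin at $v$ was tails and the move was $T$, add $\ln\rho^{v,T}_{js}$ to its score. If the score is now at least $\ln\Gamma$, the sale becomes safe. Otherwise let
\begin{equation}\label{eq:credit}
\chi=1+2\sigma\cdot\text{score}+\sigma\ln\frac{y^v_{js}+\delta}{1+\delta}.
\end{equation}
The sale becomes void if $\chi\le0$, and otherwise stays open with credit $\chi$.

\medskip
All choices are made by fixed rules. Thus $\mu_v$, $g_v$, $Q_v$ and the exposures for $s>\ell$ depend only on the data of the blocks after $\ell$. The shortlist $K_v$ does not depend on the test members of $X^\ell$.

Since $\ln((1+\delta)/\delta)\le4\ln\Gamma$, a score never exceeds $5\ln\Gamma$, and \eqref{eq:credit} never exceeds $11$. So becoming safe or void never gives less credit than \eqref{eq:credit}. If the score is below $\ln\Gamma$ and $y^v_{js}<\delta$, then $\chi<3+\sigma\ln(2\delta)=0$. Therefore
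\begin{equation}\label{eq:open}
\text{a sale to $j$ in block $s$ that is open at $v$ has }y^v_{js}\ge\delta .
\end{equation}

The next lemma shows the cancellation between decoy and real steps.

\begin{lemma}\label{lem:step}
Suppose $f(u)\le V$. Let $T'$ be any move at $v$, and let $\gamma$ be $g_v(T')$ rounded down to a multiple of $V/N^5$. Then
\[
\Psi_v\ge\Psi_{T'}+\tfrac12\gain(\F_{v,\gamma})-2V/N^5 .
\]
\end{lemma}

\begin{proof}
The sales on a path go to a feasible set of distinct bidders, so their prices total at most $V$. Hence $0\le\Psi_T\le11V$ and $|\sigma\Delta_T|\le4V$, and $\gamma$ is in the allowed range. Replacing $y^v$ by $q^*$, and $\tilde y^v+\eta$ by $\bar y$, changes each value of \eqref{eq:credit} by at most $5\sigma\eta/\delta\le N^{-5}$.

Given tails, \eqref{eq:credit} and \eqref{eq:saddle} show that the expected sum of price times credit is at least
\[
\E_{\mu_v}\big[\Psi_T+2\sigma\Delta_T(\bar y)-\sigma\Delta_T(q^*)\big]-V/N^5\ \ge\ \Psi_{T'}+\sigma\Delta_{T'}(q^*)-V/N^5 .
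\]
Given heads, scores do not change and new sales have credit at least $1$. The expected sum is then at least $u(T_v\cap Y_v)+g_v(T_v)-V/N^5$. The set attaining $\gain(\F_{v,\gamma})$ lies in $Y_v$ and in a move $T$ with $g_v(T)\ge\gamma$. By the choice of $T_v$, the expected sum is at least
\[
\gain(\F_{v,\gamma})+\Psi_{T'}-\sigma\Delta_{T'}(q^*)-2V/N^5 .
\]
Averaging the two bounds cancels $\Delta_{T'}(q^*)$.
\end{proof}

We now compare the rehearsal with the benchmark. This is where the green distributions matter.

\begin{lemma}\label{lem:value}
With $\one_V=\one\{f(u)\le V\}$, we have $\E[\Psi_{\rm root}\one_V]\ge(c/\lambda)\,\E[u(S^*)\one_V]-CV/N^4$.
\end{lemma}

\begin{proof}
When $f(u)\le V$, the sets $T^\ell=S^*\cap X^\ell$ are moves along a path $v_1,v_2,\dots$ from the root. This path depends only on $u$. Apply Lemma~\ref{lem:step} along it. Given $u$ and the data of the later blocks, the family $\F_{v_\ell,\gamma}$ in that lemma is fixed and contains $T^\ell\setminus Q_{v_\ell}$. So Lemma~\ref{lem:gain} gives
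\begin{equation}\label{eq:chain}
\E[\Psi_{\rm root}\one_V]\ge\frac c\lambda\,\E\Big[\one_V\sum_\ell u(T^\ell\setminus Q_{v_\ell})\Big]-\frac{CV}{N^4}.
\end{equation}
It remains to bound the value lost to protection.

Let $\Lambda=N^{27}$. Call $j\in X^\ell$ \emph{crowded} if, for some $s>\ell$, the target $\tau_s$ is a level of $j$ with $R_j(\tau_s)<\Lambda R_j(u_j)$. Given $u$, Lemma~\ref{lem:round}(c) shows that this has probability at most $(27\lambda+1)/A\le1/2$. Crowded bidders thus account for at most half of $u(S^*)$ in expectation.

For a node $v$ of block $\ell$, let $\xi_v$ be the total rounded bid of the green, uncrowded members of $X^\ell\cap Q_v$. Condition on the data of the blocks after $\ell$. This fixes $Q_v$, and $\xi_v$ becomes a sum of independent terms in $[0,V/E_\ell]$, one for each unseen green bidder.

By Lemma~\ref{lem:small}, except with probability $L/n^2$, every shortlist $K_{v'}$ of every block $s>\ell$ has $\sum_jR_j(\tau_s)\le N^{10}V$ over its unseen green members. Assume this. A bidder $j\in Q_v$ has $y^v_{js}\ge\delta$ for some $s>\ell$, and then $\tau_s$ is one of her levels. Each price $w$ of block $\ell$ at which she would be uncrowded has $w\Pr[u_j=w]\le R_j(\tau_s)/\Lambda$. Since $y^v_{\cdot s}$ is an average of shortlists, the conditional mean of $\xi_v$ is at most
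\[
\frac72A\sum_{s>\ell}\ \sum_{j\text{ green, unseen}}\frac{y^v_{js}}\delta\cdot\frac{R_j(\tau_s)}\Lambda\ \le\ \frac{7ALN^{10}V}{2\delta\Lambda}\ \le\ \frac V{N^6}.
\]
By Lemma~\ref{lem:conc}, $\xi_v>V/N^5$ has probability at most $\exp(-E_\ell/(2N^5))$. Take a union bound over the at most $\exp(E_\ell/N^{59})$ nodes of block $\ell$, and over all blocks. With probability at least $1-1/n$, every node has $\xi_v\le V/N^5$. The sum in \eqref{eq:chain} is then at least the value of the uncrowded part of $S^*$, less $V/N^4$. The exceptional event costs at most $V/n$.
\end{proof}

\subsection{Selling to the Live Bidders}

A \emph{history} $h$ at block $\ell$ records a coin and a move $T_t$ for each block $t<\ell$. It determines nodes $v_1,\dots,v_\ell$. Put $\rho^t_{js}=\rho^{v_t,T_t}_{js}$ if the coin at block $t$ was tails, and $\rho^t_{js}=1$ if it was heads. Bidder $j$ is \emph{cleared} at $h$ if
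\begin{equation}\label{eq:clear}
\text{for every $t<\ell$ with $y^{v_t}_{j\ell}<\delta$, there is $t'\in[t,\ell)$ with }\ \rho^{t'}_{j\ell}\,\rho^{t'+1}_{j\ell}\cdots\rho^{\ell-1}_{j\ell}\ge\Gamma .
\end{equation}
The \emph{price list} at $h$ has two kinds of entries. A fixed bidder whose tag lies in block $\ell$ is listed at her tag. A flexible bidder who is in $K_{v_\ell}$ and is cleared is listed at $\tau_\ell$. Let $O_h$ be the set of test and live bidders whose listed price equals their rounded bid.

Define a \emph{forecast} $\Phi$, equal to $0$ after block $L$, by
\[
\Phi(h)=\tfrac12\,\E_{T\sim\mu_{v_\ell}}\Phi(h,\text{tails},T)+\tfrac12\max_T\big[u(T\cap O_h\cap\text{test})+\Phi(h,\text{heads},T)\big].
\]
The forecast does not depend on any live bid.

\paragraph{The auction.}
For $\ell=1,\dots,L$, with current history $h$, toss a fresh fair coin.
\begin{itemize}
\item On tails, make a move $T\sim\mu_{v_\ell}$, using fresh randomness, and serve nobody.
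\item On heads, offer the listed prices to the live bidders not yet served. A bidder \emph{accepts} if her rounded bid is at least her price. Choose the move $T$ that maximizes the total price of its accepting members plus $\Phi(h,\text{heads},T)$, breaking ties by a fixed order on sets. Serve the accepting members of $T$.
\end{itemize}
The winners lie in the final reserved set, so they are feasible. Each winner pays her critical bid. The \emph{nominal revenue} is the sum of the prices at which the winners were served.

\begin{lemma}\label{lem:truth}
The tree auction is universally truthful. For every bid profile, its expected revenue is at least half its expected nominal revenue.
\end{lemma}

\begin{proof}
Fix a live bidder $j$, the other bids and all random choices. Call the run in which $j$ accepts nothing the \emph{absent run}. Accepting an offer raises the objective only for moves containing $j$. So if she accepts and is not served, the chosen move is the same as if she had declined. The actual run therefore agrees with the absent run until she is served.

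Call a block \emph{pivotal} if, in the absent run, she gets an offer there and would be served by accepting it. She wins exactly when $u_j$ is at least the lowest price at a pivotal block. This rule is monotone, and she pays at least that price.

A fixed bidder gets only one offer, and so pays at least her nominal price. Suppose a flexible bidder $j$ is served at block $t$, and condition on everything up to that block. She lies in $K_{v_t}$, hence outside $Q_{v_t}$, so $y^{v_t}_{js}<\delta$ for all $s>t$. Also $\rho^t_{js}=1$. By \eqref{eq:clear}, an offer at a block $s>t$ of the absent run requires $\rho^{t'}_{js}\cdots\rho^{s-1}_{js}\ge\Gamma$ for some $t'>t$. By \eqref{eq:ratio}, each such product has conditional expectation at most $1$. Markov's inequality bounds the probability of any later offer by $L^2/\Gamma\le1/2$. If there is none, she pays at least her nominal price.
\end{proof}

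\begin{lemma}\label{lem:live}
For every $u$ with $f(u)\le V$, the expected nominal revenue is at least $\E\Psi_{\rm root}/11-CV/N^4$.
\end{lemma}

\begin{proof}
Consider a sale of the rehearsal, to a flexible bidder, that is not void at the root. If it is open at the root, then by \eqref{eq:open} condition \eqref{eq:clear} is vacuous. If it became safe at block $t'$, then \eqref{eq:open} handles $t>t'$, and its score handles $t\le t'$. In both cases the bidder is cleared. Since $\Phi$ optimizes over the moves made on heads and credits are at most $11$, we get $\Phi(\emptyset)\ge\Psi_{\rm root}/11$.

We next pass from test bidders to live bidders. Fix a block $\ell$. Condition on all roles, tags, timestamps and targets, except whether each fixed or flexible member of $X^\ell$ is test or live. These remaining choices are independent fair bits. For a set $S$ of such members, and a history $h$ at block $\ell$, put
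\[
\phi_h(S)=\max_T\big[u(T\cap O_h\cap S)+\Phi(h,\text{heads},T)\big]\in[0,V].
\]

We claim that every $\phi_h$ belongs to one family of at most $\exp(2E_\ell/N^{24})$ functions that does not depend on the bits. Apart from objects independent of the bits, $\phi_h$ is determined by the node $v_\ell$, the earlier coins, and the vectors
\[
y^{v_t}_{\cdot s},\qquad\tilde y^{v_t}_{\cdot s},\qquad y^{v_{t+1}}_{\cdot s}\qquad(t<\ell\le s).
\]
List entries for a block $s\ge\ell$ reach earlier blocks only by being copied from a child's list. So each of these at most $3L^2$ vectors is an average of $D$ entries from lists at nodes of block $\ell$. Those lists do not depend on the bits. An entry is specified by a node of block $\ell$ and an index in $[D]$. By \eqref{eq:gap}, the number of specifications is at most $\exp\big(N^{36}(E_\ell/N^{60}+1)\big)$, which proves the claim.

For each function in the family, its values on the test set and on the live set have the same mean. In units of the highest price of the block, Lemma~\ref{lem:conc} applies with mean at most $E_\ell$. Each value is therefore within $V/N^5$ of the mean, except with probability $2\exp(-E_\ell/(3N^{10}))$. By a union bound, with probability at least $1-1/n$,
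\[
\phi_h(\text{live})\ge\phi_h(\text{test})-2V/N^5\qquad\text{for all blocks and all histories}.
\]

Assume this event. The live members of $O_h$ accept their offers, and they have not been served before, because earlier prices exceed their rounded bids. So on heads the auction's objective is at least $\phi_h(\text{live})$. By backward induction, its expected nominal revenue from history $h$ onward is at least $\Phi(h)-2(L-\ell+1)V/N^5$. Take $h=\emptyset$. The exceptional event costs at most $V/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Combine Lemmas~\ref{lem:truth}, \ref{lem:live} and~\ref{lem:value} with \eqref{eq:parity}. Revenue is nonnegative when $f(u)>V$.
\end{proof}

\section{Open Questions}

The constant factor asked for in~\cite{adk} remains open, and we know no lower bound for truthful mechanisms that grows with $n$. Our proof loses $\log\log n$ in three places, and these losses add rather than multiply. The prices near $V$ are handled one at a time. Flexible bidders are offered one price per block. The random tags in Lemma~\ref{lem:gain} recover only a $1/\lambda$ fraction of the value. The comparison across blocks loses only a constant.

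It would also be interesting to replace $n$ by the size of the largest feasible set, and to find efficient versions of the tree auction for structured markets.

\appendix
\section{Proof of the Rounding Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We drop the index $i$. If $v=0$ almost surely, take no levels. Otherwise $R$ has a positive maximum $R^*$ over the powers of two, since the finite mean makes $R$ tend to zero at infinity. For $k\ge0$, let $w_k$ be the largest power of two with $R(w_k)\ge2^{-k}R^*$. The levels are the distinct $w_k$, and the \emph{index} of a level is the least $k$ that gives it. A level $w$ of index $k$ satisfies
\[
2^{-k}R^*\le R(w)<2^{1-k}R^* .
\]

For (c), a lower level $w'$ of index $k'<k$ has $R(w')>2^{k-k'-1}R(w)$. So $R(w')<\Lambda R(w)$ forces $k-k'<\log\Lambda+1$.

For (b), the next level above $w$, if there is one, is at least $2w$ and has smaller $R$. It is therefore reached with at most half the probability, which gives the first inequality. For the second, $\E[u\one\{u\ge w\}]\le\sum_{k'\ge k}2^{1-k'}R^*\le4R(w)$.

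For (a), we may assume $R(p)>0$. Let $\hat p$ be the largest power of two not exceeding $p$. If $\hat p$ is a level, then $u\ge p/2$ whenever $v\ge p$, and we are done. Otherwise let $k$ be least with $w_k>\hat p$. Such a $k$ exists because $R(\hat p)>0$. Then $w_k>p$. Also $R(\hat p)\le2R(w_k)$, because either $k=0$ or $\hat p>w_{k-1}$. Hence
\[
R(p)\le2R(\hat p)\le4R(w_k)\le4\,\E[u\one\{v\ge p\}].\qedhere
\]
\end{proof}

\end{document}
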